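\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cover}{\mathcal N}
\newcommand{\Ld}{\Lambda}

\title{The Optimal Logarithmic Exponent for Euclidean Embeddings of Almost Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
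Every almost homogeneous metric space has an almost bi-Lipschitz embedding into a Euclidean space with any prescribed logarithmic exponent $\gamma>1/2$. This range is optimal. It improves the range $\gamma>1$ obtained by Fukano. We also determine the least target dimension, as a function of $\gamma$ and the covering parameters, up to a factor of two and an additive constant when the covering exponent $s$ exceeds one. For $0<s<1$ we determine it up to an additive constant. The main new tool is a gradient flow of convex functions which flattens a Lipschitz image at almost no cost in the Lipschitz constant.
\end{abstract}

\section{Introduction}

This paper identifies the smallest logarithmic loss with which all almost homogeneous metric spaces can be embedded into Euclidean spaces. The critical exponent is $1/2$.

Olson and Robinson \cite{OR} introduced almost homogeneous spaces and embedded them into Hilbert space with a logarithmic loss. Fukano \cite[Theorem~1.2]{Fukano} reached finite-dimensional targets. He proved that an $(M,s,\alpha,\beta)$-almost homogeneous space has a $\gamma$-almost bi-Lipschitz embedding into $\R^N$ whenever
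\begin{equation}\label{eq:old}
 \gamma>1,\qquad N>3s+\frac{4(s+h)}{\gamma-1},\qquad h:=\alpha+\beta .
\end{equation}
In the other direction, the familiar estimate for Laakso graphs \cite{Laakso,LP,GKL} excludes exponents below $1/2$.

The same two exponents occur in Assouad's theorem \cite{Assouad} on the snowflakes $(X,d^{1-\epsilon})$ of a doubling space. Naor and Neiman \cite{NN} obtained distortion $O(\epsilon^{-1-\delta})$, for any fixed $\delta>0$, in a dimension independent of $\epsilon$. Tao \cite{Tao} reached $O(\epsilon^{-1/2})$ for the Heisenberg group by making each new correction orthogonal to the map already built. Ryoo extended this to Carnot groups \cite{Ryoo1} and obtained $O(\epsilon^{-1/2-\delta})$ for doubling subsets of Hilbert space \cite{Ryoo2}. These arguments use derivatives on the domain and a bounded number of directions at each scale. An almost homogeneous space offers neither. A ball of radius $r$ may contain about $|\log r|^h$ points at mutual distances comparable to $r$.

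Our results are the following. The terminology is recalled in Definitions~\ref{def:ah} and~\ref{def:abl}, and $h$ always denotes $\alpha+\beta$.

\begin{theorem}\label{thm:char}
A metric space is almost homogeneous if and only if, for every $\gamma>1/2$, it has a $\gamma$-almost bi-Lipschitz embedding into some Euclidean space. The value $\gamma=1/2$ cannot be included.
\end{theorem}

The necessity of almost homogeneity is due to Olson and Robinson \cite[Section~3]{OR}; a proof is also given in \cite[Theorem~1.1]{Fukano}. Sufficiency is case (a) of the next theorem.

\begin{theorem}\label{thm:quant}
Let $X$ be $(M,s,\alpha,\beta)$-almost homogeneous. Assume that $\gamma$ and the positive integer $N$ satisfy one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma>\frac12$ and $N>2s+\lfloor s\rfloor+\dfrac{2h}{\gamma-1/2}$.
\item $\gamma>1$ and $N>2s+\dfrac{2(s+h)}{\gamma-1}$.
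\item $s<1$, $\gamma>0$ and $N>2s+\dfrac{2h}{\gamma}$.
\end{enumerate}
Then $X$ has a $\gamma$-almost bi-Lipschitz embedding into $\R^N$, with constants determined by $M,s,\alpha,\beta,\gamma,N$.
\end{theorem}

Each of (a) and (b) is weaker than \eqref{eq:old}. To measure their sharpness, let $N_*=N_*(s,\alpha,\beta,\gamma)$ be the least $N$ such that, for every $M$, every $(M,s,\alpha,\beta)$-almost homogeneous space has a $\gamma$-almost bi-Lipschitz embedding into $\R^N$.

\begin{theorem}\label{thm:lower}
Let $s>0$ and suppose that $N_*$ is finite.
\begin{enumerate}
\item We have $\lceil N_*/2\rceil>s$ and $\gamma(\lceil N_*/2\rceil-s)\geq h$.
\item If $s>1$ then $\gamma>1/2$. If in addition $\gamma\leq1$ then $(2\gamma-1)(\lfloor N_*/2\rfloor-s)>h$.
\end{enumerate}
\end{theorem}

Part (ii) contains the last assertion of Theorem~\ref{thm:char}. Comparing Theorems~\ref{thm:quant} and~\ref{thm:lower} gives the following bounds.

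\begin{corollary}\label{cor:dim}
\leavevmode
\begin{enumerate}
\item If $s>1$ and $\gamma>1/2$ then
\[
 2s+\frac{h}{\gamma-1/2}-1\leq N_*\leq 3s+\frac{2h}{\gamma-1/2}+1 .
\]
\item If $0<s<1$ and $\gamma>0$ then $|N_*-2s-2h/\gamma|\leq1$.
\item If $s$ is a positive integer and $\gamma>1+2(s+h)$ then $N_*=2s+1$.
\item If $1<s<3/2$, $h=0$ and $1/2<\gamma\leq1$ then $N_*=4$.
\end{enumerate}
\end{corollary}

By (iv), the term $\lfloor s\rfloor$ cannot be deleted from condition (a). We do not determine the exact coefficients of $s$ and $h$ in (i).

As in \cite{NN,Fukano}, we build the embedding on finite subspaces by adding a random correction at each scale. The new step is to deform the target after each correction. The deformation is locally a contraction, and it shrinks all $(\lfloor s\rfloor+1)$-dimensional volumes near the image. Consequently the image stays close to an $\lfloor s\rfloor$-dimensional plane on small balls. The next correction is taken normal to that plane, as in \cite{Tao,Ryoo2}. The Lipschitz constants of the corrections then add in squares.

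Section~\ref{sec:prelims} collects definitions and two general lemmas. Section~\ref{sec:proof} proves Theorem~\ref{thm:quant}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelims}

Balls $B(x,R)$ are open. We write $\cover(A,\rho)$ for the least number of $\rho$-balls of the ambient space that cover $A$, and $\Ld(t):=1+|\log t|$. A \emph{$\rho$-net} means a maximal set of points at mutual distances at least $\rho$. Every point is at distance less than $\rho$ from such a net. The Euclidean norm is $|\cdot|$, and $\pi_V$ is the orthogonal projection onto a subspace $V$.

\begin{definition}[{\cite{OR,Fukano}}]\label{def:ah}
Given $M\geq1$ and $s,\alpha,\beta\geq0$, a metric space $(X,d)$ is \emph{$(M,s,\alpha,\beta)$-almost homogeneous} if
\[
 \cover(B(x,R),\rho)\leq M(R/\rho)^s\Ld(R)^\alpha\Ld(\rho)^\beta\qquad(x\in X,\ 0<\rho<R).
\]
It is \emph{almost homogeneous} if this holds for some choice of parameters.
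\end{definition}

\begin{definition}[{\cite{OR,Fukano}}]\label{def:abl}
Let $\gamma\geq0$. A map $F:X\to\R^N$ is a \emph{$\gamma$-almost bi-Lipschitz embedding} if it is Lipschitz and, for some $c>0$,
\[
 |F(x)-F(y)|\geq c\,d(x,y)\Ld(d(x,y))^{-\gamma}\qquad(x\neq y).
\]
\end{definition}

Let $\sigma_1(P)\geq\dots\geq\sigma_N(P)$ be the singular values of an $N\times N$ matrix $P$, and let $0\leq k<N$. Weyl's inequality gives $\sigma_{k+1}(P+P')\leq\sigma_{k+1}(P)+\|P'\|$. The product $\mathcal J(P):=\sigma_1(P)\cdots\sigma_{k+1}(P)$ is the largest factor by which $P$ multiplies $(k+1)$-dimensional volume. Hence it is submultiplicative, and
\begin{equation}\label{eq:jac}
 \sigma_{k+1}(P)^{k+1}\leq\mathcal J(P)\leq\sigma_{k+1}(P)\qquad\text{if }\|P\|\leq1 .
\end{equation}

We need the following form of the theorem of Brenier \cite{Brenier} and McCann \cite[Theorem~4.4]{McCann}.

\begin{theorem}\label{thm:brenier}
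Let $\Omega\subset\R^N$ be a nonempty bounded open set with the volume of a ball of radius $\varrho$. There is a convex $\varrho$-Lipschitz function $v:\R^N\to\R$ whose Alexandrov Hessian has determinant $1$ almost everywhere in $\Omega$.
\end{theorem}

Here $\nabla v$ is the optimal transport from $\Omega$ to $B(0,\varrho)$, and $v$ is extended from $\Omega$ as a supremum of tangent affine functions. This potential serves as a test function in Serre's work \cite{Serre}. Convex functions are also used by G\'asp\'ar \cite{Gaspar} to construct $1$-Lipschitz maps adapted to a given set.

\begin{lemma}\label{lem:flow}
Let $0\leq k<N$ and $\delta>0$. Let $Y\subset\R^N$ be nonempty with at most $m$ points. There is a smooth $1$-Lipschitz map $\Psi:\R^N\to\R^N$ such that
\[
 \sup|\Psi-\id|\leq L\delta,\qquad \Lip(D\Psi)\leq L/\delta,\qquad
 \sigma_{k+1}(D\Psi(z))\leq\tfrac12\quad\text{if }\dist(z,Y)\leq\delta .
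\]
Here $L:=C_Nm^{1/(k+1)}$, and $C_N\geq1$ depends only on $N$.
\end{lemma}

\begin{proof}
By scaling we take $\delta=1$. Apply Theorem~\ref{thm:brenier} to the open $3$-neighborhood of $Y$, so that $\varrho\leq3m^{1/N}$. Let $w$ be the convolution of $v$ with a fixed smooth probability density supported in the unit ball. Then $w$ is convex. Its derivatives of orders $1,2,3$ are bounded by $L_0:=C'_Nm^{1/N}$.

The distributional Hessian of $v$ dominates its Alexandrov Hessian. The function $\det^{1/N}$ is monotone and concave on positive semidefinite matrices. Jensen's inequality therefore gives $\det D^2w\geq1$ within distance $2$ of $Y$. At such points the eigenvalues $\lambda_1\leq\dots\leq\lambda_N$ of $D^2w$ satisfy $1\leq\lambda_{k+1}^{k+1}L_0^{N-k-1}$. Put
\[
 L_1:=L_0^{N/(k+1)},\qquad u_Y:=(L_1/L_0)\,w .
\]
The derivatives of $u_Y$ of orders $1,2,3$ are bounded by $L_1$. Within distance $2$ of $Y$, at most $k$ eigenvalues of $D^2u_Y$ are less than $1$. So at these points the trace of $D^2u_Y$ on every $(k+1)$-dimensional subspace is at least $1$.

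Divide $[0,k+1]$ into intervals of length at most $1/L_1$. Set $\Psi_0:=\id$. On the interval starting at time $\tau_0$, solve
\[
 \partial_\tau\Psi_\tau=-\nabla u\circ\Psi_\tau,\qquad u:=u_{\Psi_{\tau_0}(Y)} .
\]
Put $\Psi:=\Psi_{k+1}$. Then $|\Psi-\id|\leq(k+1)L_1$. The derivative satisfies
\[
 \partial_\tau D\Psi_\tau=-D^2u(\Psi_\tau)D\Psi_\tau .
\]
By convexity the solution operators of this linear equation have norm at most $1$. In particular every $\Psi_\tau$ is $1$-Lipschitz. The difference $D\Psi_\tau(z)-D\Psi_\tau(z')$ solves the equation along the orbit of $z$, with zero initial value and a forcing term of norm at most $L_1|z-z'|$. Duhamel's formula gives $\Lip(D\Psi)\leq(k+1)L_1$.

Finally let $\dist(z,Y)\leq1$. At the start of each interval, $\Psi_{\tau_0}(z)$ is within distance $1$ of $\Psi_{\tau_0}(Y)$. It moves by at most $1$ during that interval. The logarithmic derivative of the volume of a $(k+1)$-frame transported by $D\Psi_\tau(z)$ is minus the trace of $D^2u$ on its span. It is therefore at most $-1$ throughout. Thus $\mathcal J(D\Psi(z))\leq\mathrm e^{-(k+1)}$, and \eqref{eq:jac} gives $\sigma_{k+1}(D\Psi(z))\leq1/\mathrm e$.
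\end{proof}

The next lemma replaces the local lemma used in \cite{NN,Fukano}. It is an instance of the standard method of conditional expectations.

\begin{lemma}\label{lem:select}
Consider finitely many independent random variables and finitely many events, divided into groups. Suppose that each event has probability at most $p_0$ and is determined by a list of at most $\nu$ variables. Suppose that each variable is listed in at most $\nu$ groups. Then there is an outcome in which, for every group $\mathcal G$, at most $(2\nu)^\nu p_0\,\#\mathcal G$ events of $\mathcal G$ occur.
\end{lemma}

\begin{proof}
We fix the variables one at a time. The weight of an event is its current conditional probability multiplied by $(2\nu)^j$, where $j$ counts the unfixed variables on its list. Sample the next variable. In each group, the total weight of the events listing it has expectation $1/(2\nu)$ times its former value. By Markov's inequality this total increases with probability at most $1/(2\nu)$. At most $\nu$ groups are concerned, so some value of the variable increases no total. At the end the weight of each event is its indicator.
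\end{proof}

\section{Euclidean embeddings}\label{sec:proof}

Fix $X,\gamma,N$ as in Theorem~\ref{thm:quant}. Until the last subsection we work in a nonempty finite subspace $E\subseteq X$, and all balls are taken in $E$. The three cases are treated together by setting
\[
 (k,p,p'):=
 \begin{cases}
 (\lfloor s\rfloor,\frac12,\frac12)&\text{in case (a)},\\
 (0,1,0)&\text{in case (b)},\\
 (0,0,0)&\text{in case (c)}.
 \end{cases}
\]
In every case the hypothesis reads
\begin{equation}\label{eq:cond}
 \gamma>p,\qquad(\gamma-p)(N-k)>2h+2s(\gamma-p').
\end{equation}
In particular $k<N$.

\subsection{Scales}

\begin{definition}\label{def:scales}
Using \eqref{eq:cond}, choose an integer $J\geq2$ so large that $\varepsilon:=(\gamma-p)/(J+3)$ is less than $1/2$ and
\[
 \Delta:=J\varepsilon(N-k)-2(h+\varepsilon)-2s(\gamma-p'+2\varepsilon)>0 .
\]
Define the constants
\begin{gather*}
 q:=\Bigl\lfloor\frac{2(h+s+1)}\varepsilon\Bigr\rfloor+1,\qquad
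 A:=\frac{h+s+\gamma+4}{1-s/(\lfloor s\rfloor+1)},\qquad A':=2A+\gamma+4,\\
 I:=\lceil(A'+4)/\varepsilon\rceil,\qquad K:=3^I(3q+4).
\end{gather*}
For a large parameter $T$ and $n\in\Z$ let $t_n:=T+|n|$. Set $r_0:=1$ and $r_{n+1}:=r_nt_n^{-\varepsilon}$. Finally put
\begin{align*}
 a_n&:=t_n^{-p-\varepsilon},& b_n&:=t_n^{-p'},& \omega_n&:=t_n^{-\gamma-2},\\
 U_n&:=a_nr_{n+1},& \eta_n&:=r_nt_n^{p'-\gamma},& R_n&:=r_n/\omega_n .
\end{align*}
\end{definition}

In this section, constants $C$ and the constants implicit in $\asymp$ depend only on $M,s,\alpha,\beta,\gamma,N$. They do not depend on $T$, $n$ or $E$. All statements assume that $T$ is large in terms of the same six parameters. Only finitely many such requirements occur.

For each fixed integer $j$ we have $t_{n+j}\asymp t_n$ and $r_{n+j}\asymp r_nt_n^{-j\varepsilon}$. Consequently
\begin{equation}\label{eq:U}
 U_{n+1}\asymp t_n^{-\varepsilon}U_n,\qquad
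 U_{n+J}\asymp t_n^{-\gamma}r_{n-1},\qquad
 b_n\eta_n\asymp t_n^{-\varepsilon}U_{n+J}.
\end{equation}
Each of the sequences $r_n$, $U_n$, $R_n$ and $r_nt_n^{A'}$ decreases by a factor of at least $3$ at every step. In particular $r_n<r\leq r_{n-1}$ implies $|n|\leq\Ld(r)$, and so
\begin{equation}\label{eq:gauge}
 t_n\leq(T+1)\Ld(r)\qquad(r_n<r\leq r_{n-1}).
\end{equation}

\begin{lemma}\label{lem:packing}
Let $r_nt_n^{-A'}\leq\rho\leq R\leq r_nt_n^{A'}$. A ball of radius $R$ contains at most $t_n^{h+\varepsilon}(R/\rho)^s$ points at mutual distances at least $\rho$.
\end{lemma}

\begin{proof}
A ball of radius $\rho/2$ contains at most one of the points. Since $|\log r_n|\leq\varepsilon|n|\log t_n$, both $\Ld(R)$ and $\Ld(\rho/2)$ are at most $Ct_n\log t_n$. Apply Definition~\ref{def:ah} and use $C(\log t_n)^h\leq t_n^\varepsilon$.
\end{proof}

The following partitions come from the ball-growing method of \cite{Awerbuch,LS}. Colored covers of almost homogeneous spaces also appear in \cite[Theorem~5.3]{Fukano2}. Here we need the loss $t_n^\varepsilon$ to be a small power.

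\begin{lemma}\label{lem:partition}
Let $r_{n+1}\leq\rho\leq r_nt_n^{A'-1}$. There is a partition $\mathcal Q$ of $E$, colored with $q$ colors, in which distinct sets of one color are at distance at least $10\rho$. Moreover, for $Q\in\mathcal Q$ and
\[
 \chi_Q(x):=\max\{0,1-d(x,Q)/\rho\},\qquad Q^*:=\{x\in E:\chi_Q(x)>0\},
\]
we have $\diam Q^*<\rho t_n^\varepsilon/2$. Each point belongs to at most $q$ of the sets $Q^*$.
\end{lemma}

\begin{proof}
Write $t:=t_n$, $\lambda:=t^{\varepsilon/2}$ and $m:=t^{h+s+1}$. Then $\lambda^q>m$. Put $j_0:=\lceil2\lambda\log m\rceil$ and $w:=24j_0\rho$. For large $T$ we have $\rho+qw<\rho t$ and $w+4\rho<\rho t^\varepsilon/2$. Let $S$ be a $\rho$-net of $E$. By Lemma~\ref{lem:packing}, a ball of radius $\rho t$ contains at most $m$ points of $S$.

One round processes a set $Y\subseteq S$ as follows. Pick a remaining point $y$. Let $Y_j$ consist of the remaining points at distance at most $12j\rho$ from $y$. Since $(1+1/\lambda)^{j_0}\geq m\geq\#Y_{j_0}$, some $0\leq j<j_0$ satisfies $\#Y_{j+1}\leq(1+1/\lambda)\#Y_j$. Declare $Y_j$ a cluster, defer the points of $Y_{j+1}\setminus Y_j$, and remove all of $Y_{j+1}$. Repeat until no point remains.

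Clusters of one round are more than $12\rho$ apart. Each removed set has diameter at most $w$. Hence the set $Y'$ of deferred points satisfies
\[
 \#(Y'\cap B(x,R))\leq\lambda^{-1}\#(Y\cap B(x,R+w))\qquad(x\in E,\ R>0).
\]
Start with $Y=S$ and apply each new round to the points deferred in the preceding one. After $q$ rounds a ball of radius $\rho$ contains at most $\lambda^{-q}m<1$ deferred points. So the clusters partition $S$. Color them by their round, and attach each point of $E$ to the cluster of a nearest point of $S$. The resulting sets have the required separation, and $\diam Q^*\leq w+4\rho$. Sets $Q^*$ of one color are disjoint.
\end{proof}

\subsection{Flattening at one scale}

\begin{lemma}\label{lem:flatten}
Assume case \textup{(a)} or \textup{(c)}. For every $n\in\Z$ and every $1$-Lipschitz map $G:E\to\R^N$ there is a map $G':E\to\R^N$ with the following properties.
\begin{enumerate}
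\item $\sup|G'-G|\leq r_nt_n^{A'}$.
\item For all $y,z\in E$,
\[
 \tfrac13|G(y)-G(z)|-\omega_nd(y,z)\leq|G'(y)-G'(z)|\leq|G(y)-G(z)|+\omega_nd(y,z).
\]
\item For each $x\in E$ there is a matrix $P$ with $\|P\|\leq1$ and $\mathcal J(P)\leq1-1/(6q)$ such that $G'-PG$ is $\omega_n$-Lipschitz on $B(x,R_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $k=\lfloor s\rfloor$. Put $t:=t_n$, $\delta:=R_nt^A$ and $\rho:=R_nt^{2A}=r_nt^{A'-2}$. Take the partition of Lemma~\ref{lem:partition} for this $\rho$. By Lemma~\ref{lem:packing}, a $\delta$-net of any member $Q$ has at most $m:=t^{As+h+s+1}$ points. Apply Lemma~\ref{lem:flow} to the image of this net under $G$, and call the resulting map $\Psi_Q$. Then $\sigma_{k+1}(D\Psi_Q(G(x)))\leq1/2$ for $x\in Q$. The choice of $A$ gives
\begin{equation}\label{eq:L}
 Lt^{-A}\leq C_Nt^{-\gamma-3}\leq\omega_n/4 .
\end{equation}
For $x\in E$ define
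\[
 \Phi_x:=\id+\frac1{3q}\sum_Q\chi_Q(x)(\Psi_Q-\id),\qquad G'(x):=\Phi_x(G(x)).
\]
Then $|G'-G|\leq L\delta\leq\rho$, which proves (i).

Each $\Phi_x$ is a convex combination of $1$-Lipschitz maps, and the identity has weight at least $2/3$. Thus $\Phi_x$ multiplies every distance by a factor in $[1/3,1]$. The overlap bound of Lemma~\ref{lem:partition} also gives
\[
 \sup|\Phi_y-\Phi_z|\leq\frac{L\delta}\rho d(y,z),\qquad
 \Lip(\Phi_y-\Phi_x)\leq\frac{2d(x,y)}\rho,\qquad
 \Lip(D\Phi_x)\leq\frac L\delta .
\]
By the first bound, $G'(y)-G'(z)$ differs from $\Phi_y(G(y))-\Phi_y(G(z))$ by at most $Lt^{-A}d(y,z)$. This proves (ii).

For (iii) take $P:=D\Phi_x(G(x))$ and $y,z\in B(x,R_n)$. Replacing $\Phi_y$ by $\Phi_x$ in the last increment costs at most $2(R_n/\rho)d(y,z)$. Replacing $\Phi_x$ by its linearization at $G(x)$ costs at most $(LR_n/\delta)d(y,z)$. By \eqref{eq:L} the three errors sum to at most $\omega_nd(y,z)$. Finally, $P$ is a convex combination of matrices of norm at most $1$. The term with $x\in Q$ has weight $1/(3q)$. Weyl's inequality gives $\sigma_{k+1}(P)\leq1-1/(6q)$, and \eqref{eq:jac} completes the proof.
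\end{proof}

\subsection{Separation at one scale}

For each $n$ fix a partition $\mathcal Q_n$ from Lemma~\ref{lem:partition} with $\rho=r_{n+1}$. Thus $\diam Q^*<r_n/2$ for $Q\in\mathcal Q_n$. Also fix an $\eta_n$-net $S_n$ of $E$.

\begin{definition}\label{def:flat}
A map $F:E\to\R^N$ is \emph{flat at step $n$} if each $x\in E$ has a subspace $V$ of dimension $N-k$ such that $\pi_VF$ is $b_n$-Lipschitz on $B(x,R_n)$. Given such a map, choose for each $Q\in\mathcal Q_n$ a point $x_Q\in Q$ and a corresponding subspace $V_Q$. A \emph{correction} of $F$ at step $n$ is a map
\[
 H=\sum_{Q\in\mathcal Q_n}\chi_Q\,\xi_Q,\qquad \xi_Q\in V_Q,\quad|\xi_Q|\leq U_n .
\]
\end{definition}

Every correction satisfies
\begin{equation}\label{eq:H}
 \sup|H|\leq qU_n,\qquad\Lip(H)\leq2qa_n\leq b_n/4 .
\end{equation}

\begin{definition}\label{def:test}
A \emph{test pair of generation $i$} is an ordered pair $(u,v)\in S_i^2$ with $r_i/2\leq d(u,v)\leq2r_{i-1}$. The generation is regarded as part of the pair. A \emph{group} of generation $i$ consists of all such pairs with $u$ in a given member of $\mathcal Q_{i-2}$. A map $G$ \emph{separates} the pair at step $n$ if
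\[
 |G(x)-G(y)|\geq KU_{n+1}\qquad(x\in B(u,\eta_i),\ y\in B(v,\eta_i)).
\]
\end{definition}

The points occurring in a group $\mathcal G$ of generation $i$ lie in one ball of radius $r_{i-2}$. Lemma~\ref{lem:packing} gives
\begin{equation}\label{eq:group}
 \#\mathcal G\leq\bigl(t_i^{h+\varepsilon}(r_{i-2}/\eta_i)^s\bigr)^2\leq Ct_i^{2(h+\varepsilon)+2s(\gamma-p'+2\varepsilon)} .
\end{equation}

\begin{lemma}\label{lem:separation}
Let $F$ be flat at step $n$. Mark any collection of test pairs of generations $i$ with $n-J<i\leq n$. There is a correction $H$ such that, in every group, $F+H$ separates at step $n$ all but a fraction $Ct_n^{-\varepsilon(N-k)}$ of the marked pairs.
\end{lemma}

\begin{proof}
Choose the $\xi_Q$ independently and uniformly in the balls of radius $U_n$ of the spaces $V_Q$. Put $G:=F+H$. Let $(u,v)$ be a marked pair of generation $i$. Let $Q\in\mathcal Q_n$ contain $u$, and write $\pi:=\pi_{V_Q}$.

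Since $J\varepsilon<\gamma$, we have $3r_{n-J}\leq R_n$. Hence $B(u,\eta_i)$ and $B(v,\eta_i)$ lie in $B(x_Q,R_n)$. On this ball $\pi G$ is $2b_n$-Lipschitz. By \eqref{eq:U} we have $4b_n\eta_i\leq U_{i+J}\leq U_{n+1}$. So if $G$ fails to separate $(u,v)$ then
\begin{equation}\label{eq:bad}
 |\pi(G(u)-G(v))|\leq(K+1)U_{n+1}.
\end{equation}
We have $\chi_Q(u)=1$. Also $\chi_Q(v)=0$, because $d(u,v)\geq r_n/2$. Conditionally on the other coefficients, the vector in \eqref{eq:bad} is therefore a translate of $\xi_Q$. Thus \eqref{eq:bad} has probability at most
\[
 \bigl((K+1)U_{n+1}/U_n\bigr)^{N-k}\leq Ct_n^{-\varepsilon(N-k)} .
\]

The event \eqref{eq:bad} is determined by the at most $2q$ coefficients whose cutoffs are nonzero at $u$ or $v$. If two pairs $(u,v)$ and $(u',v')$ of generation $i$ share a coefficient then $d(u,u')\leq4r_{i-1}+r_n/2<10r_{i-1}$. Members of $\mathcal Q_{i-2}$ of one color are at least $10r_{i-1}$ apart. Hence each coefficient occurs in at most $q$ groups of each generation. Apply Lemma~\ref{lem:select} with $\nu=qJ$.
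\end{proof}

\subsection{Uniform estimates}

\begin{definition}\label{def:iteration}
Fix $n_-\in\Z$ and put $F_{n_-}:=0$. Given $F_n$, choose a correction $H_n$ at step $n$ and put $G_n:=F_n+H_n$. In cases (a) and (c), let $F_{n+1}$ be the map that Lemma~\ref{lem:flatten} assigns to $n$ and $G_n$. In case (b), put $F_{n+1}:=G_n$.
\end{definition}

Properties (i) and (ii) of Lemma~\ref{lem:flatten} hold trivially in case (b). The next lemma shows that the iteration is well defined.

\begin{lemma}\label{lem:uniform}
However the corrections are chosen, each $F_n$ is flat at step $n$ and each $G_n$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Define $L_n>0$ by
\[
 L_n^2:=\tfrac14+27q^2\sum_{j<n}t_j^{-1-\varepsilon}.
\]
For large $T$ we have $L_n\leq1$ for all $n$. We prove the lemma by induction, together with the bound $\Lip(F_n)\leq L_n$. Assume this bound for $F_n$ and all the assertions for smaller indices.

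\emph{Flatness.} In case (b) we have $b_n=1$ and may take $V=\R^N$. In the other cases fix $x\in E$. Put $m:=\lceil6q(k+1)\log t_n\rceil$ and $l:=\max\{n_-,n-m\}$. For $l\leq j<n$ we have $t_j\asymp t_n$ and $R_j\geq R_n$. Lemma~\ref{lem:flatten}(iii) and \eqref{eq:H} provide matrices $P_j$ such that $F_{j+1}-P_jF_j$ is $(2qa_j+\omega_j)$-Lipschitz on $B(x,R_n)$. Put $P:=P_{n-1}\cdots P_l$. Since $\|P_j\|\leq1$ and $\omega_j\leq a_j$, the map $F_n-PF_l$ is $(Ca_n\log t_n)$-Lipschitz on this ball.

If $l=n_-$ then $F_l=0$, and we take any subspace $V$ of dimension $N-k$. Otherwise $P$ has $m$ factors, and \eqref{eq:jac} gives
\[
 \sigma_{k+1}(P)\leq\bigl(1-1/(6q)\bigr)^{m/(k+1)}\leq t_n^{-1}\leq a_n .
\]
The singular value decomposition then gives a subspace $V$ of dimension $N-k$ with $\|\pi_VP\|\leq a_n$. As $F_l$ is $1$-Lipschitz, in either case
\begin{equation}\label{eq:flat}
 \Lip\bigl(\pi_VF_n|_{B(x,R_n)}\bigr)\leq Ca_n\log t_n\leq b_n/4 .
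\end{equation}

\emph{The Lipschitz bound.} Let $x,y\in E$ and write $r:=d(x,y)$. We claim that
\begin{equation}\label{eq:square}
 |G_n(x)-G_n(y)|^2\leq(L_n^2+24q^2t_n^{-1-\varepsilon})r^2 .
\end{equation}
If $r\geq R_n/2$ then $|H_n(x)-H_n(y)|\leq2qr_n\leq4q\omega_nr$, and the claim follows. Suppose that $r<R_n/2$. In case (c) we have $V=\R^N$ and $b_n=1$. Then \eqref{eq:H} and \eqref{eq:flat} give $|G_n(x)-G_n(y)|\leq r/2\leq L_nr$.

In cases (a) and (b), at most $2q$ sets $Q\in\mathcal Q_n$ have $\chi_Q(x)\neq\chi_Q(y)$. For each of them $x,y\in B(x_Q,R_n)$. Since $\xi_Q\in V_Q$, flatness gives
\[
 |\langle F_n(x)-F_n(y),H_n(x)-H_n(y)\rangle|
 \leq2q\cdot\frac r{r_{n+1}}\cdot b_nr\cdot U_n=2qa_nb_nr^2 .
\]
In these two cases $a_n^2\leq a_nb_n=t_n^{-1-\varepsilon}$. Expanding the square and using \eqref{eq:H} proves \eqref{eq:square}.

Thus $\Lip(G_n)\leq L_{n+1}\leq1$, and $F_{n+1}$ is defined. By Lemma~\ref{lem:flatten}(ii) and \eqref{eq:square},
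\[
 \Lip(F_{n+1})^2\leq\Lip(G_n)^2+3\omega_n\leq L_{n+1}^2 .\qedhere
\]
\end{proof}

\subsection{Finite subspaces}

\begin{proposition}\label{prop:finite}
There is $c>0$, depending only on $M,s,\alpha,\beta,\gamma,N$, such that every finite $E\subseteq X$ has a $1$-Lipschitz map $F_E:E\to\R^N$ with
\[
 |F_E(x)-F_E(y)|\geq c\,d(x,y)\Ld(d(x,y))^{-\gamma}\qquad(x\neq y).
\]
\end{proposition}

\begin{proof}
Choose integers $n_-\leq n_+-J$ such that all nonzero distances in $E$ lie in $(r_{n_+-J},r_{n_--1}]$. Run the iteration of Definition~\ref{def:iteration}. At step $n$, mark the test pairs of generation $i$, where $\max\{n_-,n-J+1\}\leq i\leq n$, that were separated at none of the steps $i,\dots,n-1$. Choose $H_n$ by Lemma~\ref{lem:separation}. Put $F_E:=G_{n_+}$. This map is $1$-Lipschitz by Lemma~\ref{lem:uniform}.

Let $n_-\leq i\leq n_+-J$. By \eqref{eq:group}, the number of pairs in a group of generation $i$ that are separated at none of the $J$ steps $i,\dots,i+J-1$ is at most
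\[
 Ct_i^{2(h+\varepsilon)+2s(\gamma-p'+2\varepsilon)-J\varepsilon(N-k)}=Ct_i^{-\Delta}<1 .
\]
So every such test pair is separated at one of these steps.

Now let $x\neq y$ and choose $i$ with $r_i<d(x,y)\leq r_{i-1}$. Take $u,v\in S_i$ with $x\in B(u,\eta_i)$ and $y\in B(v,\eta_i)$. Since $\eta_i\leq r_i/4$, they form a test pair of generation $i$. Put $g_j:=|G_j(x)-G_j(y)|$. Then $g_n\geq KU_{n+1}$ for some $i\leq n<i+J$. We show that enough of this separation survives.

For $n\leq j<n+I$, \eqref{eq:U} gives $\omega_jd(x,y)\leq Ct_i^{-2}U_{i+J}\leq U_{n+1}$. By Lemma~\ref{lem:flatten}(ii) and \eqref{eq:H},
\[
 g_{j+1}\geq g_j/3-(2q+1)U_{n+1}.
\]
Because $K=3^I(3q+4)$, it follows that $g_j\geq2U_{n+1}$ for $n\leq j\leq\min\{n+I,n_+\}$. For later steps we use Lemma~\ref{lem:flatten}(i) instead. Their total effect on $g_j$ is at most
\[
 \sum_{j\geq n+I}\bigl(2r_jt_j^{A'}+2qU_{j+1}\bigr)\leq Cr_nt_n^{A'-I\varepsilon}\leq Cr_nt_n^{-4}\leq U_{n+1}.
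\]
The last inequality holds because $U_{n+1}\asymp r_nt_n^{-p-3\varepsilon}$ and $p+3\varepsilon<3$. Hence
\[
 |F_E(x)-F_E(y)|\geq U_{n+1}\geq U_{i+J}\geq C^{-1}t_i^{-\gamma}d(x,y).
\]
Fix $T$ large enough for all the requirements above and apply \eqref{eq:gauge}.
\end{proof}

\subsection{General metric spaces}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We may assume that $X$ contains a point $o$. The product $\prod_{x\in X}\{z\in\R^N:|z|\leq d(o,x)\}$ is compact. For each pair of points of $X$, the upper and lower bounds of Proposition~\ref{prop:finite} define a closed subset of this product. Finitely many of these subsets have a common element. Indeed, take a finite set $E$ containing $o$ and the points involved, and extend $F_E-F_E(o)$ by zero. By compactness all the subsets have a common element. It is the required embedding.
\end{proof}

\section{Lower bounds}\label{sec:lower}

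We combine Matou\v sek's topological method for distortion bounds \cite{Mat90} with Laakso's recursive construction \cite{Laakso,LP}. The notation of Section~\ref{sec:proof} is no longer in force. Fix $s>0$, $\alpha,\beta\geq0$, an integer $D\geq1$ and a number $\mu\geq0$ with
\begin{equation}\label{eq:mu}
 \mu(D-s)\leq h .
\end{equation}
Constants may depend on these parameters. Our examples have diameter at most $1$ and satisfy
\begin{equation}\label{eq:goal}
 \cover(B(x,R),\rho)\leq C\Ld(R)^h(R/\rho)^s\qquad(0<\rho<R\leq2).
\end{equation}
In this range $\Ld(R)\leq2\Ld(\rho)$. Hence the examples are $(M,s,\alpha,\beta)$-almost homogeneous for some $M$.

\subsection{An obstruction at one scale}

Let $Z$ be the $D$-skeleton of a $(2D+2)$-dimensional Euclidean simplex of diameter less than $1$, placed in $\{1\leq|z|\leq2\}$. The van Kampen--Flores theorem \cite[Theorem~5.1.1]{Mat03} states that every continuous map $Z\to\R^{2D}$ identifies two points in disjoint faces. Let $c_0\in(0,1)$ be the least distance between disjoint faces. For $j\geq0$ let $Z_j$ be a $2^{-j}$-net of $Z$. Then $Z_0$ is a single point, and a ball of radius $R$ contains at most $C(1+2^jR)^D$ points of $Z_j$.

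\begin{lemma}\label{lem:vkf}
Let $\ell=2^{-m}\leq c_0/4$. Suppose that $g:Z_m\to\R^{2D}$ satisfies $|g(z)-g(z')|\leq\sigma$ whenever $|z-z'|\leq2\ell$. Then some $z,z'\in Z_m$ satisfy $|z-z'|\geq c_0/2$ and $|g(z)-g(z')|\leq2\sigma$.
\end{lemma}

\begin{proof}
Take a partition of unity $(\varphi_z)$ on $Z$ subordinate to the balls $B(z,\ell)$, $z\in Z_m$. Put $\tilde g:=\sum_z\varphi_z\,g(z)$. Then $|\tilde g(y)-g(z)|\leq\sigma$ whenever $|y-z|<\ell$. Apply the van Kampen--Flores theorem to $\tilde g$ and pass to nearest net points.
\end{proof}

\begin{proposition}\label{prop:first}
Some $(M,s,\alpha,\beta)$-almost homogeneous space has no $\gamma$-almost bi-Lipschitz embedding into $\R^{2D}$ with $\gamma<\mu$.
\end{proposition}

\begin{proof}
For $n\geq1$ put $\lambda_n:=4^{-n^2}$. Choose $\ell_n=2^{-m_n}\leq c_0/4$ with $\ell_n\asymp n^{-2\mu}$. Let $X:=\bigcup_n\lambda_nZ_{m_n}$, with the Euclidean metric.

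Let $0<\rho<R\leq2$. The pieces with $\lambda_n<\rho/4$ fit into one $\rho$-ball. By \eqref{eq:mu}, the part of any other piece in $B(x,R)$ is covered by at most
\[
 C\min\Bigl\{\frac{\min\{R,\lambda_n\}}\rho,\frac1{\ell_n}\Bigr\}^D
 \leq Cn^{2h}\Bigl(\frac{\min\{R,\lambda_n\}}\rho\Bigr)^s
\]
balls of radius $\rho$. Only boundedly many pieces with $\lambda_n\geq R$ meet $B(x,R)$, and they have $n^2\leq\Ld(R)$. For $\lambda_n<R$ use $n^2\leq\Ld(R)\Ld(\lambda_n/R)$ and $\sum_{\lambda_n<R}(\lambda_n/R)^s\Ld(\lambda_n/R)^h\leq C$. This proves \eqref{eq:goal}.

Given a $\gamma$-almost bi-Lipschitz embedding $F$, apply Lemma~\ref{lem:vkf} to $z\mapsto F(\lambda_nz)/\lambda_n$. It gives $n^{-2\gamma}=O(\ell_n)$. Hence $\gamma\geq\mu$.
\end{proof}

\subsection{Recursive graphs}

From now on $s>1$.

\begin{definition}\label{def:graph}
Let $\ell=2^{-m}\leq c_0/4$. Take vertices $(j,z)$ with $0\leq j\leq m$ and $z\in Z_j$. Join $(j-1,z)$ to $(j,z')$ by an arc of length $2^{-j-1}$ whenever $|z-z'|\leq4\cdot2^{-j}$. This arc has \emph{level} $j$, and $(j-1,z)$ is a \emph{parent} of $(j,z')$. Attach a pendant arc of length $\ell/2$ to the vertex with $j=0$. Glue two copies of this graph along the \emph{middle vertices} $(m,z)$. The result, with its path metric, is $\Gamma(\ell)$. The free ends of the two pendant arcs are its \emph{terminals}.
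\end{definition}

Every vertex with $j>0$ has a parent, and every vertex with $j<m$ is a parent. Hence the terminals are at distance $1$, and every point lies on a path of length $1$ between them. In particular $\diam\Gamma(\ell)=1$. The \emph{height} of a point is its distance from the first terminal. Middle vertices have height $1/2$. Two middle vertices with $|z-z'|\leq2\ell$ have a common parent of height $1/2-\ell/2$.

The degrees are bounded by $C$, and the total length is at most $C\ell^{-D}$. The assignment $(j,z)\mapsto z$ extends to an $8$-Lipschitz map from $\Gamma(\ell)$ into Euclidean space.

\begin{lemma}\label{lem:graph}
In $\Gamma(\ell)$ we have $\cover(B(x,R),\rho)\leq C\ell^{-\max\{D-s,0\}}(R/\rho)^s$ for $0<\rho<R$. If $R\leq\ell$ then $B(x,R)$ lies in at most $C$ segments of length at most $2R$.
\end{lemma}

\begin{proof}
We may assume that $R\leq2$. By the Lipschitz map above, at most $C(1+2^jR)^D$ arcs of level $j$ meet $B(x,2R)$. Different levels occupy nonoverlapping intervals of heights, of lengths $2^{-j-1}$. So only boundedly many arcs that are pendant or have $2^{-j}\geq R$ meet this ball. Every arc is a geodesic. This proves the second assertion. It also shows that the parts of these arcs in $B(x,2R)$ are covered by $CR/\rho$ balls of radius $\rho/2$.

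For a level with $\rho/8\leq2^{-j}<R$ we have $1\leq2^jR\leq2/\ell$. Its arcs meeting $B(x,2R)$ are covered by at most
\[
 C(2^jR)^D\,\frac{2^{-j}}\rho\leq C\ell^{-\max\{D-s,0\}}\,\frac R\rho\,(2^jR)^{s-1}
\]
balls of radius $\rho/2$. Since $s>1$, the sum over these levels has the asserted size. A point of $B(x,R)$ on a finer level is within $\rho/8$ of a point already covered, as one sees by following parents.
\end{proof}

\begin{proposition}\label{prop:second}
Some $(M,s,\alpha,\beta)$-almost homogeneous space has no $\gamma$-almost bi-Lipschitz embedding into $\R^{2D+1}$ with $\gamma\leq\min\{1,(1+\mu)/2\}$.
\end{proposition}

\begin{proof}
\emph{The space.} For $n\geq1$ put $\tau_n:=(n+2)\log(n+2)$. Choose powers of two $\ell_n\leq c_0/4$ and $L_n$ with $\ell_n\asymp\tau_n^{-\mu}$ and $\tau_n^A\leq L_n\leq2\tau_n^A$. Here $A$ is a large constant, and in particular $L_n\geq2/\ell_n$. Let $\Gamma_n$ be $\Gamma(\ell_n)$ subdivided into edges of length $1/L_n$. Since $s>1$, we can take $A$ so large that the number $e_n$ of edges satisfies
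\begin{equation}\label{eq:edges}
 e_n\leq C\ell_n^{-D}L_n\leq(\ell_nL_n)^s\tau_{n+1}^{-h}\qquad(n\geq1).
\end{equation}
A ball of radius $R\geq1/L_n$ in $\Gamma_n$ meets at most $C(RL_n)^s$ edges. This follows from \eqref{eq:edges} if $R\geq\ell_n$, and from the second assertion of Lemma~\ref{lem:graph} otherwise. By \eqref{eq:mu}, the covering bound of that lemma is at most $C\tau_n^h(R/\rho)^s$ in $\Gamma_n$.

Put $\lambda_0:=1$ and $\lambda_n:=\lambda_{n-1}/L_n$. Then $\Ld(\lambda_{n-1})\asymp\tau_n$. Let $X_0$ be an edge of length $1$. Form $X_n$ by replacing each edge of $X_{n-1}$ with a copy of $\Gamma_n$ scaled by $\lambda_{n-1}$ and attached at its terminals. These copies are isometrically embedded. The vertex sets $V_n$ of the graphs $X_n$ are isometrically nested. Degrees stay bounded because terminals have degree one. Put $X:=\bigcup_nV_n$. Points of $X$ descending from an edge of $X_n$, its ends included, are within $\lambda_n$ of both ends. Also $\diam X=1$.

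\emph{Covering numbers.} Let $0<\rho<R\leq2$. Choose $n\leq n'$ with $\lambda_n<R/2\leq\lambda_{n-1}$ and $\lambda_{n'}<\rho/4\leq\lambda_{n'-1}$. The edges of $X_n$ with a descendant in $B(x,R)$ lie in a ball of $X_n$ of radius $3R$. This ball meets boundedly many copies of $\Gamma_n$. If $n'=n$, it is covered by $C\tau_n^h(R/\rho)^s$ balls of radius $\rho/4$.

If $n'>n$, this ball contains at most $C(R/\lambda_n)^s$ edges. By \eqref{eq:edges}, they give rise to at most
\[
 C(R/\lambda_{n'-1})^s\prod_{n<j<n'}\tau_{j+1}^{-h}
\]
copies of $\Gamma_{n'}$. Each copy is covered by $C\tau_{n'}^h(\lambda_{n'-1}/\rho)^s$ balls of radius $\rho/4$. When $n'\geq n+2$, the product cancels the factor $\tau_{n'}^h$. In all cases we have used at most $C\tau_{n+1}^h(R/\rho)^s$ balls of $X_{n'}$. Move their centers to nearest vertices and enlarge their radii to $\rho$. They then cover $B(x,R)$ in $X$. Since $\tau_{n+1}\leq C\Ld(R)$, this proves \eqref{eq:goal}.

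\emph{Nonembeddability.} Let $F:X\to\R^{2D+1}$ be $\gamma$-almost bi-Lipschitz. The numbers $K_n:=\Lip(F|_{V_n})$ are positive, nondecreasing and bounded. So the numbers $\epsilon_n:=1-K_{n-1}/K_n$ are summable. As $\sum1/\tau_n=\infty$, we have $\epsilon_n\tau_n\to0$ along a subsequence.

The constant $K_{n-1}$ is attained on an edge of $X_{n-1}$. Restrict $F$ to the copy of $\Gamma_n$ that replaces this edge, and divide by $K_n\lambda_{n-1}$. After a rigid motion we obtain a $1$-Lipschitz map $f=(u,w)$ from the vertices of $\Gamma_n$ to $\R\times\R^{2D}$. It sends the terminals to $(0,0)$ and $(1-\epsilon_n,0)$. At a vertex of height $a$ we therefore have $a-\epsilon_n\leq u\leq a$.

From a parent of height $1/2-\ell_n/2$ to a middle vertex, $u$ increases by at least $\ell_n/2-\epsilon_n$, while $f$ moves by at most $\ell_n/2$. Hence $w$ moves by at most $\sqrt{\ell_n\epsilon_n}$. This follows from Pythagoras' theorem if $\epsilon_n\leq\ell_n/2$ and is immediate otherwise. So Lemma~\ref{lem:vkf} applies to $w$ on the middle vertices with $\sigma=2\sqrt{\ell_n\epsilon_n}$. It gives two middle vertices at distance at least $c_0/16$ in $\Gamma_n$ whose images under $f$ are within $4\sqrt{\ell_n\epsilon_n}+\epsilon_n$. Along our subsequence the lower bound for $F$ yields
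\[
 \tau_n^{-\gamma}=O\bigl(\sqrt{\ell_n\epsilon_n}+\epsilon_n\bigr)
 =o\bigl(\tau_n^{-(1+\mu)/2}+\tau_n^{-1}\bigr).
\]
Thus $\gamma>\min\{1,(1+\mu)/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Take $D:=\lceil N_*/2\rceil$. By Proposition~\ref{prop:first}, condition \eqref{eq:mu} fails for every $\mu>\gamma$. Hence $D>s$ and $\gamma(D-s)\geq h$.

(ii) Proposition~\ref{prop:second} with $\mu=0$ and $D=N_*$ gives $\gamma>1/2$. If $\gamma\leq1$, take $\mu:=2\gamma-1$ and $D:=\max\{1,\lfloor N_*/2\rfloor\}$. The same proposition shows that \eqref{eq:mu} fails, so $(2\gamma-1)(D-s)>h$. In particular $D>s>1$, and therefore $D=\lfloor N_*/2\rfloor$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Assouad} P.~Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} 111 (1983), 429--448.
\bibitem{Awerbuch} B.~Awerbuch, Complexity of network synchronization, \emph{J. ACM} 32 (1985), 804--823.
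\bibitem{Brenier} Y.~Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.
\bibitem{Fukano} R.~Fukano, Almost homogeneity characterizes almost bi-Lipschitz Euclidean embeddability, arXiv:2610.40601.
\bibitem{Fukano2} R.~Fukano, Logarithmic Nagata dimension and almost bi-Lipschitz geometry, arXiv:2612.39755.
\bibitem{Gaspar} A.~G\'asp\'ar, Solution of Laczkovich's Lipschitz mapping problem, arXiv:2610.38834.
\bibitem{GKL} A.~Gupta, R.~Krauthgamer and J.~R.~Lee, Bounded geometries, fractals, and low-distortion embeddings, \emph{Proc. 44th FOCS} (2003), 534--543.
\bibitem{Laakso} T.~J.~Laakso, Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\R^n$, \emph{Bull. London Math. Soc.} 34 (2002), 667--676.
\bibitem{LP} U.~Lang and C.~Plaut, Bilipschitz embeddings of metric spaces into space forms, \emph{Geom. Dedicata} 87 (2001), 285--307.
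\bibitem{LS} N.~Linial and M.~Saks, Low diameter graph decompositions, \emph{Combinatorica} 13 (1993), 441--454.
\bibitem{Mat90} J.~Matou\v sek, Bi-Lipschitz embeddings into low-dimensional Euclidean spaces, \emph{Comment. Math. Univ. Carolin.} 31 (1990), 589--600.
\bibitem{Mat03} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.
\bibitem{McCann} R.~J.~McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{NN} A.~Naor and O.~Neiman, Assouad's theorem with dimension independent of the snowflaking, \emph{Rev. Mat. Iberoam.} 28 (2012), 1123--1142.
\bibitem{OR} E.~J.~Olson and J.~C.~Robinson, Almost bi-Lipschitz embeddings and almost homogeneous sets, \emph{Trans. Amer. Math. Soc.} 362 (2010), 145--168.
\bibitem{Ryoo1} S.-Y.~Ryoo, Embedding snowflakes of Carnot groups into bounded dimensional Euclidean spaces with optimal distortion, arXiv:2004.07441.
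\bibitem{Ryoo2} S.-Y.~Ryoo, Improved Assouad embeddings for doubling subsets of Hilbert space, arXiv:2612.44237.
\bibitem{Serre} D.~Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.
\bibitem{Tao} T.~Tao, Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion, \emph{Rev. Mat. Iberoam.} 37 (2021), 1--44.
\end{thebibliography}

\end{document}
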